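\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{The size-Ramsey number of the $n$-vertex path is less than $19n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The size-Ramsey number $\hat r(F)$ is the least number of edges in a graph that contains a monochromatic copy of $F$ however its edges are coloured red and blue. Beck proved that $\hat r(P_n)$ is linear in $n$, and the best upper bound so far has been $74n$, due to Dudek and Pra\l{}at. We show that $\hat r(P_n)<19n$ for all large $n$. The proof relates long paths in arbitrary subgraphs of a sparse random graph to a linear programme, and then counts the solutions of its dual.
\end{abstract}

\maketitle

\section{Introduction}

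Write $G\to F$ if each red--blue colouring of the edges of $G$ contains a monochromatic copy of $F$. Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} defined the \emph{size-Ramsey number} of $F$ to be
\[
\hat r(F)=\min\{e(G):G\to F\}.
\]

Let $P_n$ be the path with $n$ vertices. Answering a question of Erd\H{o}s, Beck~\cite{Beck} proved that $\hat r(P_n)<900n$ for large $n$. The constant was lowered to $720$ by Bollob\'as~\cite{BolRG}, to $137$ by Dudek and Pra\l{}at~\cite{DP15}, to $91$ by Letzter~\cite{Let}, and to $74$ by Dudek and Pra\l{}at~\cite{DP17}. The last three proofs use depth-first search to turn a colouring without a monochromatic $P_n$ into large sets with no edges between them, and then show that a random graph has no such sets. We take a different route, which improves the constant by a factor of almost four.

\begin{theorem}\label{thm:main}
If $n$ is large enough, then $\hat r(P_n)<19n$.
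\end{theorem}

Our host is the random graph $G(N,M)$, chosen uniformly among the graphs on $[N]$ with $M$ edges, where $N$ is slightly larger than $3n$. An event holds \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability tends to $1$ as $N\to\infty$.

For a graph $H$, let $f(H)$ be the maximum of $\sum_e x_e$ over all weights $x_e\ge0$ on the edges of $H$ such that
\begin{equation}\label{eq:lp}
x_e\le y_v\le 1\quad\text{whenever } v\in e,\qquad\text{where } y_v=\frac12\sum_{e'\ni v}x_{e'}.
\end{equation}
This is a fractional version of the largest order of a $2$-regular subgraph. Note that $f$ does not increase when we pass to a subgraph. The main step is the following result.

\begin{theorem}\label{thm:structure}
Fix $d\ge1$ and $\eps>0$, and let $M\le dN$. A.a.s.\ $G(N,M)$ has the following property. For every $n$ and every $P_n$-free subgraph $H$, one can delete at most $\eps N$ edges from $H$ so that every component $K$ of the remaining graph has $f(K)\le n+\eps N$.
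\end{theorem}

Theorem~\ref{thm:structure} is in the spirit of \L{}uczak's connected matching method~\cite{Luc}, which Letzter~\cite{Let} applied to random graphs of growing average degree. Here the average degree is a fixed constant. The longest path in the sparse random graph itself was studied through path packings by Anastos and Frieze~\cite{AF}. Our proof uses an energy increment argument as in the sparse regularity lemma~\cite{Koh}, with entropy in the role of energy as in~\cite{Fox}. It also uses the depth-first search argument of~\cite{BKS,DP15,Pok}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The linear programme}

We begin with two deterministic facts about $f$. A \emph{linear forest} is a union of vertex-disjoint paths.

\begin{lemma}\label{lem:round}
If $H$ has at most $q$ vertex-disjoint cycles, then it contains a linear forest with at least $f(H)-3q$ vertices and at most $3q$ components.
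\end{lemma}

\begin{proof}
Let $x$ be an optimal extreme point of the polytope given by \eqref{eq:lp}. Call $e$ \emph{fractional} if $0<x_e<1$, and let $v$ meet a fractional edge. If $y_v=1$, then $v$ meets at least two fractional edges, and a perturbation of the fractional weights that preserves $y_v$ preserves every tight constraint at $v$. If $y_v<1$, then all positive weights at $v$ are fractional, there are at least two of them, and the tight constraints involving them have the form $x_e=y_v$. Two of these are tight only if $v$ has exactly two positive weights, and then they are the same equation.

Thus each such $v$ meets at least two fractional edges and imposes at most one equation on their weights. As $x$ is extreme, there are at least as many equations as fractional edges. Hence the fractional edges form vertex-disjoint cycles, and each vertex on these cycles imposes an equation. If $e,e'$ are the fractional edges at $v$, then either $x_e+x_{e'}=1$ and $v$ meets exactly one edge of weight $1$, or $x_e=x_{e'}$ and $v$ meets no such edge.

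Let $e_1,\dots,e_k$ be one of the cycles. Put $\xi_1=1$, and for $i<k$ put $\xi_{i+1}=1-\xi_i$ or $\xi_{i+1}=\xi_i$ according as the vertex between $e_i$ and $e_{i+1}$ is of the first or the second kind. On this cycle $x=x_{e_1}\xi+(1-x_{e_1})(1-\xi)$, so we may replace $x$ by one of $\xi$ and $1-\xi$ without lowering the total weight. Do this for every cycle.

We obtain a subgraph with at least $f(H)$ edges in which all degrees are $0$ or $2$, apart from at most $q$ vertices of degree at most $3$. Delete these vertices. What remains has at least $f(H)-3q$ edges, maximum degree at most $2$, and at most $3q$ vertices of degree $1$. Discard its isolated vertices and remove one edge from each of its cycles.
\end{proof}

A \emph{labelling} of $H$ assigns a number $\alpha(v,e)$ to each vertex $v$ and edge $e\ni v$, in such a way that $\alpha(u,uv)=-\alpha(v,uv)$. We call $\alpha(v,e)$ a label \emph{at} $v$. The next lemma plays the role of Tutte's factor theorem~\cite{Tut}.

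\begin{lemma}\label{lem:dual}
Let $H$ have minimum degree at least $2$. Then $H$ has an integer labelling and a partition of its vertices into sets $A,B,S_1,S_2,\dots,T_1,T_2,\dots$ such that:
\begin{enumerate}
\item[(i)] $|A|+|B|/2+\sum_j(j+1)|S_j|\le f(H)$;
\item[(ii)] all labels at a vertex of $A$ are $0$; the labels at a vertex of $S_j$ lie in $\{0,\dots,j\}$, and at least three of them equal $j$;
\item[(iii)] at a vertex of $T_j$ one label is $j-2$ and the others are $-j$; at a vertex of $B$ one label is $0$ and the others are $-1$;
\item[(iv)] no edge with label $0$ joins $B\cup T_2$ to $\bigcup_jS_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a labelling, let $\alpha_1\ge\alpha_2$ be the two largest labels at $v$, and define the \emph{cost} of $v$ to be $\max\{0,1+(\alpha_1+\alpha_2)/2\}$. The constraints \eqref{eq:lp} at $v$ describe the convex hull of $0$ and the indicator vectors of pairs of edges at $v$. Give each end of an edge its own copy of $x_e$, and use the multiplier $\alpha(v,e)/2$ for the constraint that the two copies agree. Linear programming duality shows that $f(H)$ is the least total cost of a real labelling.

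The minimum is attained by an integer labelling. To see this, let $\theta$ be uniform in $[0,1)$ and apply $\rho(\alpha)=\lfloor\alpha/2+\theta\rfloor+\lceil\alpha/2-\theta\rceil$ to all labels. The map $\rho$ is odd and non-decreasing, $\rho(\alpha+2)=\rho(\alpha)+2$, and $\mathbb E\rho(\alpha)=\alpha$. So $2+\rho(\alpha_1)+\rho(\alpha_2)=\rho(\alpha_1)-\rho(-2-\alpha_2)$ is zero or has the same sign as $2+\alpha_1+\alpha_2$, and the expected cost of each vertex is unchanged.

Among the integer labellings of total cost $f(H)$, choose one with the least sum of squares. Lowering a label at $v$ never increases the cost of $v$, and raising it by $1$ increases that cost by at most $1/2$. Minimality therefore gives two rules.
\begin{enumerate}
\item[(a)] Raising a negative label at $v$ by $1$ strictly increases the cost of $v$.
\item[(b)] If $v$ has positive cost and $\alpha_1>0$, then $\alpha_1$ occurs at least three times at $v$.
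\end{enumerate}
For (b), note that if $\alpha_1$ occurred $k\le2$ times, then lowering these $k$ labels by $1$ would save $k/2$ at $v$, lose at most $k/2$ elsewhere, and reduce the sum of squares.

If $v$ has no negative label, then by (b) it is as described in (ii), with cost $1$ or $j+1$. Suppose that the least label at $v$ is $-j<0$. By (a), at most one label at $v$ exceeds $-j$, and $1+(\alpha_1-j+1)/2>0$, that is, $\alpha_1\ge j-2$. If $\alpha_1=j-2$, then $v$ has cost $0$ and we put it in $T_j$. Otherwise $v$ has positive cost and its largest label occurs once, so (b) forces $j=1$ and $\alpha_1=0$. Then $v$ has cost $1/2$ and we put it in $B$. This proves (i)--(iii).

Finally, suppose that an edge with label $0$ joins $v\in B\cup T_2$ to a vertex of some $S_j$. Change all labels at $v$ to $-1$. No other vertex increases in cost. If $v\in B$, the total cost drops. If $v\in T_2$, the sum of squares drops, since $4(\deg v-1)>\deg v$. Both are impossible.
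\end{proof}

\subsection{Long paths in subgraphs of a random graph}

In this subsection $d\ge1$ is fixed, $M\le dN$ and $G=G(N,M)$. Any given $j$ edges are present with probability at most $(3d/N)^j$.

Consider a family of disjoint vertex sets, called \emph{pieces}, each inducing a connected subgraph of $G$. Group the pieces into \emph{classes} $V_1,\dots,V_k$, regarded as sets of vertices. Take any set of edges of $G$ joining different pieces, give each a direction, and let $e_{ij}$ of them go from $V_i$ to $V_j$. The \emph{energy} of this configuration is
\[
\sum_{i,j}e_{ij}\ln\frac{e_{ij}N}{|V_i||V_j|}.
\]

\begin{lemma}\label{lem:energy}
There is $C=C(d)$ such that, for every fixed $L$, a.a.s.\ every configuration with at most $e^L$ classes whose pieces have at least $L$ vertices each has energy at most $CN$.
\end{lemma}

\begin{proof}
We use the first moment method. Choose a rooted spanning tree in each piece. Each vertex lies in no piece, is a root, or selects a parent, so the expected number of such forests is at most $(2+3d)^N$. There are at most $k^{N/L}\le e^N$ ways to assign the pieces to classes, and $e^{o(N)}$ choices for $k$ and the numbers $e_{ij}$. The directed edges are not edges of the forest. If the energy exceeds $CN$, they contribute a factor of at most
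\[
\prod_{i,j}\frac{(3d|V_i||V_j|/N)^{e_{ij}}}{e_{ij}!}\le(3ed)^{dN}e^{-CN}.
\]
So $C=\ln(2+3d)+d\ln(3ed)+2$ suffices.
\end{proof}

A \emph{$(\gamma,\beta)$-cut} of $H\subseteq G$ is a partition of $V(H)$ into two sets of size at least $\gamma N$ with at most $\beta N$ edges of $H$ between them.

\begin{lemma}\label{lem:connect}
Fix $\Delta$, $\beta>0$ and $0<\eps\le1/4$ with $1/\eps$ an integer. Let $\gamma=\eps^2/2$ and $q=o(N)$. A.a.s.\ the following holds for every $H\subseteq G$ with maximum degree at most $\Delta$ and no $(\gamma,\beta)$-cut. If $H$ contains a linear forest $F$ with at most $q$ components, then $H$ contains a path with at least $|V(F)|-7\eps N$ vertices.
\end{lemma}

\begin{proof}
We may assume that $|V(H)|\ge3\gamma N$. Let $k_0$ be the result of applying the map $k\mapsto k4^k$ to the number $1$ a total of $\lceil2(C+1)/(\gamma^2\beta)\rceil+1$ times. Put
\[
L=\lceil\ln k_0\rceil,\qquad L'=L+\Delta L^2,\qquad\eta=\beta/(2\Delta k_0).
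\]
Let $t$ be a multiple of $1/\eps$ with $k_0L'/(tL)\le\eps\eta/4$. Assume that $G$ satisfies Lemma~\ref{lem:energy} for this $L$.

\smallskip
\noindent\emph{Pieces.} Cut the paths of $F$ into \emph{segments} of $tL$ vertices, discarding $o(N)$ vertices. Cut each segment into $t$ \emph{blocks} of $L$ consecutive vertices. Extend the blocks to a maximal family of disjoint $L$-sets that are connected in $H$. Each component of the rest of $H$ has fewer than $L$ vertices, and we add it to an adjacent $L$-set if there is one. The resulting sets are our pieces. Each is connected in $H$, has between $L$ and $L'$ vertices, and contains at most one block. The vertices outside the pieces form components of $H$ with fewer than $L$ vertices.

\smallskip
\noindent\emph{Classes.} Direct the edges of $H$ between different pieces arbitrarily. Given classes $V_1,\dots,V_k$, call the ordered pair $(i,j)$ \emph{linked} if there is a directed edge from $X$ to $Y$ whenever $X\subseteq V_i$ and $Y\subseteq V_j$ are unions of pieces with $|X|\ge\gamma|V_i|$ and $|Y|\ge\gamma|V_j|$.

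Start with a single class, for which the energy is at least $-N$. Suppose that more than $\beta N/2$ directed edges belong to pairs that are not linked. Choose witnesses $X,Y$ for each such pair and refine the classes by all these sets. There are then at most $k4^k$ classes. By the log-sum inequality, the contribution of each old pair to the energy does not decrease. For a pair that was not linked it increases by at least $-e_{ij}\ln(1-\gamma^2)\ge\gamma^2e_{ij}$. So the energy grows by at least $\gamma^2\beta N/2$. By Lemma~\ref{lem:energy}, repeated refinement stops with at most $k_0$ classes and with at most $\beta N/2$ edges in pairs that are not linked.

Call a class \emph{large} if it has at least $\eta N$ vertices. At most $\beta N/2$ edges meet the other classes. Let $R$ be the graph on the large classes, with loops allowed, in which $V_iV_j$ is an edge if $(i,j)$ or $(j,i)$ is linked. Partition $V(H)$ as follows. For each component of $R$ with at least one edge or loop, the union of its classes is a part. Each remaining piece is a part, and so is each component of $H$ outside the pieces. At most $\beta N$ edges of $H$ join different parts.

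If every part had at most $|V(H)|-\gamma N$ vertices, we could group the parts into a $(\gamma,\beta)$-cut. Hence some component $R_0$ of $R$, with at least one edge or loop, covers all but at most $\gamma N$ vertices of $H$. Any two classes of $R_0$, equal or not, are joined by a walk in $R_0$ of length between $1$ and $k_0$.

\smallskip
\noindent\emph{Reserved pieces.} Independently with probability $\eps$, \emph{reserve} each segment together with its $t$ pieces, and each piece that contains no block. By Chebyshev's inequality there is an outcome in which the reserved segments have at most $2\eps N$ vertices in total, and every large class $V_i$ has at least $\eps|V_i|/2$ vertices in reserved pieces. Fix such an outcome.

\smallskip
\noindent\emph{The search.} Orient each unreserved segment. Its \emph{head} consists of its first $\eps t$ pieces and its \emph{tail} of its last $\eps t$ pieces. A \emph{connection} from a segment $J$ to a segment $J'$ is a sequence of distinct pieces, consecutive ones being joined by an edge of $H$, which starts in the tail of $J$, ends in the head of $J'$, and has in between at most $k_0$ pieces, all reserved and not yet used.

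We keep a stack of segments and two sets of segments $U$ and $W$. Initially $U$ contains all unreserved segments, and $W$ and the stack are empty. If the stack is empty, move any segment from $U$ onto it. Otherwise let $J$ be the top segment. If there is a connection from $J$ to some $J'\in U$, move $J'$ onto the stack and declare the reserved pieces of this connection used for good. If there is none, move $J$ to $W$.

The set $U$ and the set of unused pieces only shrink, so there is never a connection from $W$ to $U$. The used pieces have at most $k_0L'N/(tL)\le\eps\eta N/4$ vertices in total. Thus each large class $V_i$ always has at least $\eps|V_i|/4\ge2\gamma|V_i|$ vertices in unused reserved pieces. Each step lowers $|U|-|W|$ by one, and we stop when $|U|=|W|$.

We claim that now $|U|tL<\eps N$. If not, the tails of the segments in $W$ contain at least $\eps^2N=2\gamma N$ vertices. They therefore cover at least a $\gamma$-fraction of some class of $R_0$, and the same is true of the heads of the segments in $U$. Take a walk $V_{i_0},\dots,V_{i_l}$ in $R_0$ from the first class to the second, with $1\le l\le k_0$. Let $Z_0$ consist of the tail pieces of $W$ in $V_{i_0}$. For $0<r<l$, let $Z_r$ consist of the unused reserved pieces in $V_{i_r}$ that are adjacent to $Z_{r-1}$. If $Z_{r-1}$ covers at least a $\gamma$-fraction of its class, then the pieces of $V_{i_r}$ not adjacent to it cover less than a $\gamma$-fraction of $V_{i_r}$. By induction every $Z_r$ covers at least a $\gamma$-fraction of its class, and so $Z_{l-1}$ is adjacent to a head piece of $U$. Removing repetitions from the resulting sequence of pieces gives a connection from $W$ to $U$, a contradiction.

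Hence the segments on the stack contain at least $|V(F)|-5\eps N$ vertices. Consecutive ones are joined by disjoint connections. Follow these connections, and between them follow $F$ from the head piece where we enter a segment to the tail piece where we leave it. As the pieces are disjoint and connected, this gives a path in $H$. It contains every block of these segments outside their heads and tails, so it has at least $|V(F)|-7\eps N$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
It suffices to prove the statement with $8\eps$ in place of $\eps$, for $\eps$ as in Lemma~\ref{lem:connect}. The expected number of cycles in $G$ of length at most $\ln\ln N$ is $(\ln N)^{O(1)}$. So a.a.s.\ $G$ has at most $2N/\ln\ln N$ vertex-disjoint cycles. It is standard that a.a.s.\ $\sum_v\deg(v)^2=O(N)$. So for a large constant $\Delta$, a.a.s.\ at most $\eps N$ edges meet vertices of degree above $\Delta$. Delete these edges from $H$.

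Put $\gamma=\eps^2/2$ and $\beta=\eps\gamma$. Starting from the single part $V(H)$, split a part along a $(\gamma,\beta)$-cut of the subgraph it induces, for as long as this is possible, and delete the edges of each cut. There are at most $1/\gamma$ splits, so at most $\eps N$ further edges are deleted. If $H'$ is induced by one of the final parts, then Lemmas~\ref{lem:round} and~\ref{lem:connect} give a path in $H'$ with at least $f(H')-8\eps N$ vertices. Hence $f(H')\le n+8\eps N$, and the same bound holds for every component of $H'$.
\end{proof}

\subsection{Counting graphs with small $f$}

We need two elementary estimates. The first exploits the three equal labels in Lemma~\ref{lem:dual}(ii).

\begin{lemma}\label{lem:surj}
Let $\ell,m\ge1$ and $D>0$. The number of maps $[\ell]\to[m]$ that take every value at least three times is at most $e\sqrt\ell\,m!\,(m+D)^\ell(5D)^{-m}$.
\end{lemma}

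\begin{proof}
Let $\psi(y)=e^y-1-y-y^2/2$. We first show that $\psi(y)\le ye^y/5$ for $y>0$. The ratio $\psi(y)/(ye^y)$ tends to $0$ at $0$ and at infinity. At a critical point $y_0$ we have $\psi(y_0)=y_0^3/2$. Since $\psi(y)/y^3$ is increasing and $\psi(10/3)<18.2<(10/3)^3/2$, we have $y_0>10/3$. So the ratio at $y_0$ is $y_0^2e^{-y_0}/2<(50/9)e^{-10/3}<1/5$.

The number of maps is $\ell!$ times the coefficient of $y^\ell$ in $\psi(y)^m$, so it is at most $\ell!\,\psi(y)^my^{-\ell}$ for every $y>0$. Take $y=\ell/(m+D)$ and use $\ell!\le e\sqrt\ell(\ell/e)^\ell$. We get the bound $e\sqrt\ell\,(m+D)^\ell(5D)^{-m}(yD)^me^{-yD}$, and $(yD)^me^{-yD}\le m!$.
\end{proof}

The second estimate is numerical. Let $g(u)=0.065(e^u-1)$. For $a\ge0$, $s_1\ge s_2\ge s_3\ge0$ and $0<\omega\le1$, put
\[
b=7.5-a-2s_1-s_2-s_3,\quad u=0.55+s_1+\frac{s_3}2,\quad y=g\Big(0.55+s_2+\frac{s_3}2\Big)+\omega g(u),
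\]
and, with $0\ln0=0$,
\[
\Phi_\omega=-a\ln a-1.74a+\frac{(a+s_1)^2}2-3.656s_1+g(u)-0.065u+ay+\frac{y^2}2-2b\ln\omega.
\]

\begin{lemma}\label{lem:num}
If $0\le b\le1$, then $\Phi_{2/5}\le0.65$. If $b\ge1$, then $\Phi_1\le0.65$.
\end{lemma}

\begin{proof}
Let $h(a)=a\ln a+a^2/2$. The function $\Phi_\omega+h(a)$ is convex in $(a,s_1,s_2,s_3)$, because its non-linear terms are $(a+s_1)^2/2$, $g(u)$ and $(a+y)^2/2$, and $y$ is non-negative and convex. Put $c=2s_1+s_2+s_3=7.5-a-b$. The vector $s=(s_1,s_2,s_3)$ is a convex combination of $cr_1,cr_2,cr_3$, where
\[
r_1=(\tfrac12,0,0),\qquad r_2=(\tfrac13,\tfrac13,0),\qquad r_3=(\tfrac14,\tfrac14,\tfrac14).
\]
Restrict $a$ to an interval $[a_1,a_2]$ between consecutive numbers of the list $0$, $0.5$, $1$, $2$, $3.5$, $5$, $6.5$, $7.5$. Each of the two regions in the lemma then becomes a polytope. Its vertices have $a\in\{a_1,a_2\}$ and $s=cr_i$, and satisfy $b\in\{0,1\}$ or $c=0$. The table gives $\Phi_\omega$ at all these vertices, rounded up to one decimal place.
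\[
\begin{array}{ccc|rrrrrrrr}
\omega&b&s&a=0&0.5&1&2&3.5&5&6.5&7.5\\ \hline
2/5&0&cr_1&-0.3&0.0&-0.1&-0.4&-0.7&-0.6&-0.1&0.5\\
2/5&0&cr_2&-3.2&-2.1&-1.7&-1.5&-1.5&-1.2&-0.4&0.5\\
2/5&0&cr_3&-0.2&0.2&0.0&-0.5&-1.3&-1.4&-0.6&0.5\\ \hline
2/5&1&cr_1&-1.4&-0.6&-0.4&-0.4&-0.5&-0.4&0.0&\\
2/5&1&cr_2&-2.1&-1.1&-0.8&-0.6&-0.7&-0.7&0.0&\\
2/5&1&cr_3&-0.2&0.4&0.4&0.0&-0.7&-0.8&0.0&\\ \hline
1&1&cr_1&0.2&0.3&0.0&-0.5&-1.3&-1.7&-1.7&\\
1&1&cr_2&-3.1&-2.1&-1.8&-1.7&-2.0&-2.1&-1.7&\\
1&1&cr_3&-0.5&-0.1&-0.3&-0.9&-1.8&-2.2&-1.7&\\ \hline
1&7.5-a&0&0.1&-0.3&-1.1&-2.6&-3.9&-3.7&-1.7&
\end{array}
\]
By convexity, $\Phi_\omega$ exceeds its maximum over the vertices by at most the largest gap between $h$ and its chord on $[a_1,a_2]$. This gap is at most $1/(2e)+1/32$ on $[0,0.5]$, and at most $(1+1/a_1)(a_2-a_1)^2/8$ on the other intervals. For the seven intervals, in order, we obtain
\[
\begin{array}{l|rrrrrrr}
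\text{maximum at the vertices}&0.4&0.4&0.4&0.0&-0.4&0.0&0.5\\
\text{gap}&0.22&0.10&0.25&0.43&0.37&0.34&0.15
\end{array}
\]
and every column sums to at most $0.65$.
\end{proof}

From now on let
\[
p=22.5/N,\qquad\tau=e^{-2.74}<0.065,\qquad z=\tau/p.
\]
Give a graph $H$ on the vertex set $[k]$ the \emph{weight} $z^kp^{e(H)}/k!$. The weight of a family of graphs is the sum of these weights over all $k$. We use the usual product and exponential formulas for exponential generating functions.

\begin{lemma}\label{lem:core}
The graphs $H$ with minimum degree at least $2$, at most $7N$ edges and $f(H)\le N/3$ have total weight at most $\exp(0.65/p+o(N))$.
\end{lemma}

\begin{proof}
We count these graphs together with the partition and labelling of Lemma~\ref{lem:dual}. By part (i), at most $\sqrt N$ of the sets $S_j$ are non-empty. So there are $e^{o(N)}$ choices for $|A|$ and the numbers $|S_j|$, and we fix one. Write
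\[
S=\bigcup_jS_j,\qquad a=p|A|,\qquad s_j=p\sum_{i\ge j}|S_i|.
\]
Part (i) becomes
\begin{equation}\label{eq:budget}
a+s_1+\sum_{j\ge1}s_j+p|B|/2\le7.5.
\end{equation}
Define $b,u,y$ as before Lemma~\ref{lem:num}, with $\omega=2/5$ if $b\le1$ and $\omega=1$ otherwise. By \eqref{eq:budget} we have $0\le|B|\le2b/p$. We may therefore give each vertex of $B$ an extra factor $\omega$, provided that we multiply the total by $\omega^{-2b/p}$.

Parts (ii)--(iv) describe the edges outside $A\cup S$ as follows. Each vertex of $T_{j+2}$, $j\ge1$, has exactly one positive label. It lies on an edge to a vertex of $T_j$, or of $B$ if $j=1$, which we call its \emph{parent}. So the vertices outside $A\cup S$ form rooted trees with roots in $T_1\cup T_2\cup B$. Treat the vertices of $B$ as having index $j=1$. The edges with a negative label at a vertex of index $j$ lead to its children and to $\bigcup_{i\ge j}S_i$. There is at least one such edge, and at least two if the vertex is in $T_1$. Finally, each root in $T_2\cup B$ has one more edge, which goes to $A$ or to another root in $T_2\cup B$.

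Call an edge \emph{tight} if it has label $j$ at a vertex of $S_j$. Replace every tight edge by a stub at its end outside $S$. Suppose that this leaves $i_v$ stubs at the vertex $v$, and $\ell_j$ stubs at vertices of index $j$. Every vertex of $S_j$ meets at least three tight edges. By Lemma~\ref{lem:surj} with $D=1/(2p)$, the number of ways to restore the tight edges is at most
\[
e^{o(N)}\prod_v\frac1{i_v!}\prod_j|S_j|!\,(|S_j|+D)^{\ell_j}(5D)^{-|S_j|}.
\]
Here we used that $\ell_j\le7N$ and that at most $\sqrt N$ sets $S_j$ are non-empty. The factorials $|S_j|!$ cancel those in the weight, and each vertex of $S$ is left with the factor $z/(5D)=0.4\tau<e^{-3.656}$. A vertex of index $j$ with $i$ stubs gets the factor $(p|S_j|+1/2)^i/i!$ for them. Its choices of $i'$ neighbours in $\bigcup_{k>j}S_k$ contribute at most $s_{j+1}^{i'}/i'!$. So its choices of $i$ edges to $S$ with a negative label contribute at most $(s_j+1/2)^i/i!$ in all.

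For $j\ge2$, let $q_j/p$ be the resulting total weight of the rooted trees with root in $T_j$. We include the edges to $S$ but not the edge with label $j-2$ at the root. Since $H$ has at most $7N$ vertices, we may take $q_j=0$ for $j>20N$. The description above gives
\[
q_j\le\tau\big(\exp(s_j+1/2+q_{j+2})-1\big)\le g(s_j+1/2+q_{j+2}).
\]
We claim that $q_j\le0.05+s_j/2$ for $j\ge3$. By downward induction it is enough to check that
\[
g(0.55+s_j+s_{j+2}/2)\le0.05+s_j/2.
\]
We have $0\le s_{j+2}\le s_j$, and $4s_j+2s_{j+2}\le7.5$ by \eqref{eq:budget}. So $(s_j,s_{j+2})$ lies in the triangle with vertices $(0,0)$, $(15/8,0)$ and $(5/4,5/4)$. By convexity it suffices to check these three points, where the inequality follows from $g(0.55)<0.05$ and $g(2.425)<0.67$. This proves the claim.

In particular $s_1+1/2+q_3\le u$ and $q_2\le g(0.55+s_2+s_3/2)$. So the trees rooted in $T_1$ have total weight at most $(g(u)-0.065u)/p$, and those rooted in $T_2\cup B$ have total weight at most $y/p$. A tree of the latter kind is either joined to $A$, which gives weight at most $ay/p$, or paired with another one, which gives weight at most $y^2/(2p)$. By the exponential formula, everything outside $A\cup S$ contributes at most
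\[
\exp\big((g(u)-0.065u+ay+y^2/2)/p\big).
\]
The set $A$ contributes $z^{|A|}/|A|!\le\exp((-a\ln a-1.74a)/p)$. The edges inside $A\cup S$ contribute at most $(1+p)^{|A\cup S|^2/2}\le\exp((a+s_1)^2/(2p))$. The product of all the factors is at most $\exp(\Phi_\omega/p+o(N))$, and Lemma~\ref{lem:num} completes the proof.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\mathcal H$ be the family of graphs on $[N]$ with at most $7N$ edges in which every component $K$ has $f(K)\le N/3$. For large $N$,
\[
\sum_{H\in\mathcal H}p^{e(H)}\le e^{4.983N}.
\]
\end{lemma}

\begin{proof}
The sum equals $N!z^{-N}=\exp((\ln22.5+1.74)N+o(N))$ times the weight of $\mathcal H$. We split each $H\in\mathcal H$ into three portions.

The edges outside the $2$-core of $H$ can be directed so that each vertex outside the core has out-degree at most $1$, and each vertex of the core has out-degree $0$. So the vertices outside the core contribute at most $\exp(z(1+pN))=\exp(23.5\tau/p)$.

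At most two components of the core have more than $N/3$ vertices. By Lemma~\ref{lem:core} they contribute at most $\exp(1.3/p+o(N))$.

The other components of the core can be merged into at most six groups of at most $N/3$ vertices each, of which all but one have more than $N/6$ vertices. The graphs on $\mu/p$ vertices have total weight at most
\[
\exp\big(\mu(\mu/2-\ln\mu-1.74)/p\big).
\]
The function $\mu/2-\ln\mu$ is convex, and is less than $1.74$ at $\mu=1/2$ and at $\mu=7.5$. So the exponent is negative for $1/2\le\mu\le7.5$. For $\mu\le1/2$ it is at most $\mu(-\ln\mu-1.49)/p\le e^{-2.49}/p<0.09/p$. Thus the groups together contribute at most $\exp(0.09/p+o(N))$.

The lemma follows, because
\[
\ln22.5+1.74+\frac{23.5\tau+1.3+0.09}{22.5}<4.9828.\qedhere
\]
\end{proof}

It remains to combine Theorem~\ref{thm:structure} with Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
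Let $\eps>0$ be a small constant, and put $N=\lceil3n/(1-3\eps)\rceil$ and $M=19n-1$. Then $n+\eps N\le N/3$ and $M\le7N$. We show that a.a.s.\ $G(N,M)\to P_n$.

Suppose that $G$ has the property in Theorem~\ref{thm:structure} and has a colouring with no monochromatic $P_n$. Applying the property to both colour classes, we see that $G$ is the edge-disjoint union of two members of $\mathcal H$ and a set of at most $2\eps N$ edges. Let $Z$ be the number of graphs on $[N]$ with $M$ edges that have such a decomposition. By Lemma~\ref{lem:count},
\[
Zp^M\le e^{9.966N}\sum_{j\le2\eps N}\frac{(pN^2/2)^j}{j!}\le\exp\big((9.966+2\eps\ln(6e/\eps)+o(1))N\big).
\]
On the other hand $M/N\to m=19(1-3\eps)/3$, and Stirling's formula gives
\[
\binom{\binom N2}{M}p^M=\exp\Big(\Big(m+m\ln\frac{11.25}m+o(1)\Big)N\Big).
\]
At $m=19/3$ we have $m+m\ln(11.25/m)>9.972$. So if $\eps$ is small enough, $Z$ is an exponentially small fraction of the number of graphs on $[N]$ with $M$ edges. Hence a.a.s.\ $G(N,M)\to P_n$, and $\hat r(P_n)\le19n-1$ for large $n$.
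\end{proof}

\section{Remarks}

Together with the lower bound of Bal and DeBiasio~\cite{BD}, Theorem~\ref{thm:main} gives
\[
(3.75-o(1))n\le\hat r(P_n)<19n.
\]
We have not been able to close this gap. In particular, we can neither confirm nor refute the suggestion of Bollob\'as~\cite{Bol86}, quoted in~\cite{BD}, that the truth might be about $8n$. For $r$ colours, the order of magnitude is known to be $(r^2\log r)n$, by results of Krivelevich~\cite{Kri} and of Beke, Li and Sahasrabudhe~\cite{BLS}.

The constants in Lemma~\ref{lem:num} were chosen to keep the table short, but sharper estimates there would gain little. The subgraphs of three disjoint cliques of order $N/3$ already give an exponent of about $\ln3+15/4\approx4.85$ in Lemma~\ref{lem:count}, against our bound of $4.983$. A larger loss seems to occur in the last step, where a graph is counted once for each of its decompositions, although many edges could be given either colour. Removing this multiplicity is a natural way to try to lower the constant further.

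\end{document}
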